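\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\setlist{itemsep=3pt,topsep=5pt}
\title{A Short Proof of Near-Linear-Time Ising Sampling\\
at the Tree Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Miao recently proved that the zero-field ferromagnetic Ising model on a
graph with $n$ vertices, $m$ edges and maximum degree at most
$\Delta\ge3$ can be sampled to total-variation error $\varepsilon$ in
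$O(n+m\log^3(n/\varepsilon))$ expected work whenever
$\beta\le\Delta/(\Delta-2)$. We give a short, self-contained proof, which
also improves the work to $O(n+m\log n\log(n/\varepsilon))$.
We represent even subgraphs by closed trails carrying random intervals.
A weight-preserving injection shows that the conflict operator of these
trails has norm at most $1/2$, for every degree and at the threshold itself.
The basic coupling of two insertion--deletion processes then proves rapid
mixing. The proof needs no log--Sobolev inequality, trickle-down theorem
or random discretization.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, all of
whose degrees are at most $\Delta$. The zero-field ferromagnetic Ising
model with edge activity $\beta>1$ is the distribution
\[
 \mu_G(\sigma)\propto\beta^{m_=(\sigma)},\qquad \sigma\in\{-1,1\}^V,
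\]
where $m_=(\sigma)$ is the number of monochromatic edges. It can be
sampled in polynomial time at every temperature \cite{JS93,RW99}.
For fixed $\Delta$ and fixed $\beta$ below the tree-uniqueness threshold
$\Delta/(\Delta-2)$, Glauber dynamics mixes in $O(n\log n)$ updates
\cite{MS13}. At the threshold it may need $\Omega(n^{3/2})$ \cite{CCYZ25}.

Miao \cite[Theorem~1.1]{Miao26} showed that near-linear work is still
possible there, by inserting and deleting whole cycles of an even
subgraph. In that proof a first-hit argument bounds the norm of the
conflict operator of the cycles by $1$. A coupling argument needs a bound
below $1$, and the proof has to take a much longer route. We show that,
with a different representation, the first-hit argument gives $1/2$.

\subsection{Sampling guarantee}\label{sec:guarantee}

\begin{theorem}[Ising sampling up to the threshold]\label{thm:ising}
There is a randomized algorithm with the following property. Given a graph
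$G$ of maximum degree at most $\Delta\ge3$, an activity
$1<\beta\le\Delta/(\Delta-2)$ and $0<\varepsilon<1/2$, it outputs spins
whose law is within total-variation distance $\varepsilon$ of $\mu_G$.
Its expected work is
\[
 O\bigl(n+m\log n\,\log(n/\varepsilon)\bigr),
\]
with an absolute implied constant.
\end{theorem}

This implies the main theorem of \cite{Miao26}, under the same hypotheses
and in the same computational model, and saves a logarithmic factor.
The further results of that paper, such as those on the XY and Potts
models, are not treated here.

\subsection{Proof strategy}\label{sec:strategy}

\begin{definition}[Polymer model]\label{def:polymer}
A polymer model is a finite non-atomic measure $\omega$ on a standard Borel
space $\cP$, with a symmetric measurable \emph{conflict} relation
$\not\sim$. A finite set of polymers is \emph{compatible} if no two of them
conflict. We assume that compatible sets have bounded size. The law $\pi$
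of the model is given by
\[
 \E_\pi\phi(X)=\frac1Z\sum_{k\ge0}\frac1{k!}
 \int_{\text{compatible}}\phi(\{\gamma_1,\dots,\gamma_k\})\,
 d\omega(\gamma_1)\cdots d\omega(\gamma_k),
\]
where $Z$ normalizes. Its \emph{conflict operator} is
$(Kf)(\gamma)=\int_{\gamma'\not\sim\gamma}f(\gamma')\,d\omega(\gamma')$.
\end{definition}

\paragraph{Fast sampling by coupling.}
In the \emph{insertion--deletion process}, polymers arrive as a Poisson
process of intensity $d\omega\,ds$, each with an independent exponential
lifetime of mean one. An arrival that conflicts with a present polymer is
discarded. Any other arrival is inserted, and is deleted when its lifetime
ends.

\begin{theorem}[Polymer sampling]\label{thm:polymer}
Suppose that $Kh\le h/2$ for some measurable $h:\cP\to(0,1]$. Start the
insertion--deletion process from the empty set. Its law at time $T$ is
within total-variation distance $\omega(\cP)\,e^{-T/2}$ of $\pi$.
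\end{theorem}

\paragraph{Where the factor $1/2$ comes from.}
Consider first the critical model with $\Delta=3$. The polymers are cycles
$C$ of weight $w_C=2^{-|C|}$, and two cycles conflict when they meet. Start
a nonbacktracking walk at a leaf of the graph. It takes each available edge
with probability $1/2$, and stops when it repeats a vertex. Let $h(C)$ be
the probability that it reaches $C$. Having first reached a cycle $C'$, the
walk can run around it \emph{in either direction}, so it closes $C'$ with
probability $2w_{C'}h(C')$. It closes at most one cycle, and if that cycle
meets $C$, then the walk has reached $C$. Hence
\[
 2\sum_{C'\not\sim C}w_{C'}h(C')\le h(C).
\]

For larger $\Delta$, an even subgraph may pass through a vertex several
times. We split it into closed trails, and cancel the number of splittings
by attaching a random interval to each passage. This treats all edges at a
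vertex alike, and so the factor $2$ survives
(Proposition~\ref{prop:hit}). If the graph has no leaf, we create one at
the price of a single rejection test.

\subsection{Related work}\label{sec:related}

\paragraph{Ising sampling.}
The closest work is \cite{Miao26}, which contains the only earlier proof
that we know. We take from it the plan of sampling even subgraphs by
insertion and deletion, the use of hitting probabilities as the function
$h$ (Lemma~3.6 there), and the proposal walk with a random length cap
(Lemma~4.4). That paper also uses interval marks to produce factorials in
the XY model (Section~5.1), and gains a factor $2$ from two orientations in
the Potts model (Theorem~6.1). Pairing the edges at each vertex against a
compensating vertex weight is familiar from random wire and random path
models \cite{BU20,LT20}. What is new here is the bound $Kh\le h/2$ for
critical Ising, and the marked trails that make it hold for all degrees.

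For Ising, \cite{Miao26} reduces to a weighted subcubic graph, and proves a
lower bound of $-5/6$ on the conflict spectrum and an exponential activity
tail. It transfers these to a finite random pool of polymers by a
matrix-sampling theorem. It then applies the trickle-down theorem of
\cite{CCCYZ25} and the log--Sobolev criterion of \cite{MY26}, and compares
the pool chain with the original one. None of these steps is used below.
At arbitrary fixed $\beta$, Feng, Guo and Zhang \cite{FGZ26} give a sampler
with near-quadratic running time.

\paragraph{Polymer sampling and conditions.}
We claim no novelty for the method behind Theorem~\ref{thm:polymer}. The
process is the loss network of Fern\'andez, Ferrari and Garcia
\cite{FFG01}, and we follow their idea of tracing conflicts backward in
time. Chen et al.\ \cite{CGGPSV21} analyze polymer dynamics by coupling,
with polymer size in the role of $h$. We count in $L^2$, as in Hayes's
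spectral form of the Dobrushin condition \cite{Hayes06}, so that $h$ may be
exponentially small. G\"obel et al.\ \cite{GJMPPS26} give a short proof of
a Poincar\'e inequality in the setting of \cite{CCCYZ25}. That does not
replace the log--Sobolev step of \cite{Miao26}, since the empty set may
have exponentially small stationary probability.

\paragraph{Organization.}
After the preliminaries in Section~\ref{sec:prelim}, we prove
Theorem~\ref{thm:polymer} in Section~\ref{sec:polymer} and
Theorem~\ref{thm:ising} in Section~\ref{sec:ising}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spins and even subgraphs}

Put $t=(\beta-1)/(\beta+1)$. The hypothesis $\beta\le\Delta/(\Delta-2)$
says exactly that
\begin{equation}\label{eq:threshold}
 (\Delta-1)\,t\le1.
\end{equation}
A set $F\subseteq E$ is \emph{even} if every vertex has even degree in it.
The \emph{even-subgraph law} gives each even set probability proportional
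to $t^{|F|}$. The next lemma is due to Grimmett and Janson \cite{GJ09} and
Edwards and Sokal \cite{ES88}.

\begin{lemma}[Spin recovery]\label{lem:recovery}
Draw $F$ from the even-subgraph law. Obtain $A\supseteq F$ by adding each
other edge independently with probability $t$, and give the components of
$(V,A)$ independent fair signs. The resulting spins have law $\mu_G$.
\end{lemma}

\begin{proof}
If $(V,A)$ has $k(A)$ components, then $A$ has $2^{|A|-n+k(A)}$ even
subsets. Since $2t/(1-t)=\beta-1$,
\[
 \Prb(A)\propto 2^{|A|+k(A)}t^{|A|}(1-t)^{m-|A|}
 \propto(\beta-1)^{|A|}2^{k(A)}.
\]
So $\Prb(\sigma)$ is proportional to the sum of $(\beta-1)^{|A|}$ over all
sets $A$ of monochromatic edges, which is $\beta^{m_=(\sigma)}$.
\end{proof}

\subsection{Poisson processes}

We use one textbook fact, the Mecke formula \cite[Chapter~4]{LP18}.
For a Poisson process with $\sigma$-finite intensity $\lambda$, the
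expected sum of a measurable $\phi\ge0$ over ordered $k$-tuples of distinct
points is $\int\phi\,d\lambda^{\otimes k}$.

\subsection{Computational model}

As in \cite{Miao26}, the input consists of indexed incidence lists.
Unit cost is charged for a real arithmetic operation, a comparison, a
rounding, an elementary function or a uniform random number.

\section{Polymer Sampling}\label{sec:polymer}

\begin{proof}[Proof of Theorem~\ref{thm:polymer}]
\emph{1. The norm of $K$.} This is Schur's test. By Cauchy--Schwarz,
$(Kf)^2\le(Kh)\,K(f^2/h)\le\frac12h\,K(f^2/h)$. Integrating and using the
symmetry of $K$ gives
\[
 \int(Kf)^2\,d\omega\le\frac12\int(Kh)\frac{f^2}{h}\,d\omega
 \le\frac14\int f^2\,d\omega.
\]
Thus $\|K\|\le1/2$ on $L^2(\omega)$, and
$\langle1,K^k1\rangle\le2^{-k}\omega(\cP)$ for all $k\ge0$.

\emph{2. Stationarity.} Write $\gamma\sim X$ if $\gamma$ conflicts with no
member of $X$. Shifting $k$ by one in the definition of $\pi$ gives, for
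$\phi\ge0$,
\begin{equation}\label{eq:balance}
 \E_\pi\sum_{\gamma\in X}\phi(X\setminus\{\gamma\},\gamma)
 =\E_\pi\int\one_{\{\gamma\sim X\}}\,\phi(X,\gamma)\,d\omega(\gamma).
\end{equation}
This is detailed balance between deletions and insertions. The jump rates
are bounded, so $\pi$ is stationary. The same identity gives
$\E_\pi\sum_{\gamma\in X}f(\gamma)\le\int f\,d\omega$ for $f\ge0$.

\emph{3. Coupling.} Run two copies with the same arrivals and lifetimes,
one from $X_0=\varnothing$ and one from an independent $Y_0$ of law $\pi$.
The members of $Y_0$ receive independent exponential lifetimes and arrival
time $0$. Call a polymer \emph{bad} if it belongs to $Y_0$ or is inserted
in exactly one copy. At any time, a polymer present in just one copy is
bad. A bad polymer outside $Y_0$ was blocked in just one copy, so it
conflicts with an earlier bad polymer that was alive when it arrived.

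Suppose $X_T\ne Y_T$. Tracing backward, we find a sequence
$\gamma_0\not\sim\gamma_1\not\sim\cdots\not\sim\gamma_k$ with
$\gamma_0\in Y_0$ and arrival times $0=s_0<s_1<\dots<s_k\le s_{k+1}:=T$,
in which each $\gamma_i$ has lifetime at least $s_{i+1}-s_i$. We count such
sequences by the Mecke formula, using Step~2 for $\gamma_0$. The lifetimes
contribute $\prod_{i=0}^ke^{-(s_{i+1}-s_i)}=e^{-T}$, the arrival times
contribute $T^k/k!$, and the polymers contribute at most
$\langle1,K^k1\rangle$. Hence
\[
 \Prb(X_T\ne Y_T)\le e^{-T}\sum_{k\ge0}\frac{T^k}{k!}\,2^{-k}\omega(\cP)
 =\omega(\cP)\,e^{-T/2}.
\]
Since $Y_T$ has law $\pi$, the theorem follows.
\end{proof}

\section{Critical Ising Sampling}\label{sec:ising}

Assume \eqref{eq:threshold}. Until the proof of Theorem~\ref{thm:ising},
assume also that $G$ is connected and has a leaf $o$, that is, a vertex of
degree one.

\subsection{The marked trail representation}

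A \emph{visit} is a tuple $(v,e,f,I)$. Here $v$ is a vertex, $e$ and $f$
are distinct edges at $v$, called the entry and the exit, and
$I\subseteq[0,1]$ is a closed interval. Two visits \emph{clash} if they are
at the same vertex and either have an edge in common or have intersecting
intervals. Exchanging the entry and exit of a visit does not affect its
clashes.

Let $\nu$ be the law of the interval between two independent uniform points
of $[0,1]$. Then
\begin{equation}\label{eq:intervals}
 \Prb(\text{$j$ independent $\nu$-intervals are pairwise disjoint})
 =\frac1{(2j-1)!!},
\end{equation}
with $(-1)!!=1$. Indeed, the intervals induce a uniform perfect matching on
the ranks of their $2j$ endpoints, and they are disjoint only for the
matching $\{1,2\},\{3,4\},\dots$.

A \emph{closed trail} is a nonempty closed walk with no repeated edge,
taken up to rotation and reversal. A closed trail $C$ of length $|C|=\ell$
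has $\ell\ge3$ passages through vertices and two distinct orientations.
Attaching an interval to each passage turns the passages into visits.

\begin{definition}[Loops]\label{def:loops}
A \emph{loop} is a closed trail with an interval attached to each passage,
such that no two of its visits clash. Let $\cP$ be the set of loops. On the
loops with a given trail of length $\ell$, let $\omega$ be the restriction
of $t^\ell\nu^{\otimes\ell}$. A visit \emph{hits} a loop if it clashes with
one of the loop's visits. Two loops conflict if a visit of one hits the
other.
\end{definition}

\begin{proposition}[Exact projection]\label{prop:projection}
If $X$ has law $\pi$, then the set of edges used by its loops has the
even-subgraph law.
\end{proposition}

\begin{proof}
The trails of compatible loops are edge-disjoint, so their union is even.
Fix an even set $F$, with degree $2j_v$ at $v$. A partition of $F$ into
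closed trails is the same as a choice, at every vertex, of a pairing of the
incident edges of $F$. So there are $\prod_v(2j_v-1)!!$ partitions.
Intervals on such a partition give a compatible set of loops exactly when
the $j_v$ intervals at each $v$ are disjoint. The factor $1/k!$ in
Definition~\ref{def:polymer} cancels the orderings of the trails. By
\eqref{eq:intervals}, each partition therefore has probability
$Z^{-1}t^{|F|}/\prod_v(2j_v-1)!!$. These sum to $Z^{-1}t^{|F|}$.
\end{proof}

\subsection{Exploration and first-hit bound}

A \emph{step} from a vertex $v$, entered along $e$, selects each edge
$f\ne e$ at $v$ with probability $t$ and crosses it. With the remaining
probability, which is nonnegative by \eqref{eq:threshold}, it halts.

The \emph{exploration} crosses the edge at the leaf $o$ and then takes
steps. For each step that does not halt, it draws an independent interval
$I$ from $\nu$ and records the visit $(v,e,f,I)$. It ends when a step
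halts, or just after it records a visit that clashes with an earlier one.
In the second case we call that last visit \emph{closing}. For a loop
$\gamma$, put
\[
 h(\gamma)=\Prb(\text{some recorded visit that is not closing hits }\gamma).
\]

\begin{proposition}[First-hit bound]\label{prop:hit}
We have $0<h\le1$ and $Kh\le h/2$.
\end{proposition}

\begin{proof}
With probability at least $t^n$, the exploration follows a shortest path
from $o$ to $\gamma$ and then takes an edge of $\gamma$. These visits are
at distinct vertices, and the last one hits $\gamma$. So $h>0$.

A \emph{route} is the sequence of visits of a finite nonbacktracking walk
from $o$, with an interval attached to each passage. Let $\rho$ be the
measure on routes that equals $t^k\nu^{\otimes k}$ on each underlying walk
with $k$ passages. A route is \emph{clean} if no two of its visits clash.
It is \emph{terminal} if it is not clean but becomes clean when its last
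visit is removed. The $\rho$-measure of a set of terminal routes is the
probability that the complete record of the exploration lies in that set.
Likewise, decomposing at the first hit gives
$h(\gamma')=\rho(\cA_{\gamma'})$, where $\cA_{\gamma'}$ is the set of clean
routes whose last visit, and no other, hits $\gamma'$.

Fix $\gamma$. Then $2(Kh)(\gamma)$ is the total mass of the triples that
consist of a loop $\gamma'\not\sim\gamma$, one of its two orientations, and
a route $(a_1,\dots,a_k)\in\cA_{\gamma'}$. We inject these triples,
preserving mass, into the terminal routes counted by $h(\gamma)$.

\emph{1. The map.} Fix in advance an order of the passages of every closed
trail. Given a triple, let $b_1$ be the first visit of $\gamma'$ in this
order that clashes with $a_k$. List the visits of $\gamma'$ from there as
$b_1,\dots,b_\ell$, in the chosen orientation. Write
\[
 a_k=(v,e,f,I),\qquad b_1=(v,p,q,J).
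\]
The edge $e$ is not in $\gamma'$: for $k=1$ it is the edge at the leaf, and
for $k>1$ the visit $a_{k-1}$ would otherwise hit $\gamma'$. Define
\[
 c=(v,e,q,J),\qquad c'=(v,p,f^*,I),\qquad
 f^*=\begin{cases}f,&f\ne p,\\ e,&f=p.\end{cases}
\]
These are visits because $e\notin\{p,q\}$. Map the triple to the route
\[
 R=(a_1,\dots,a_{k-1},\;c,\;b_2,\dots,b_\ell,\;c'),
\]
which walks to $v$, runs once around $\gamma'$, and takes one more step.

\emph{2. The route $R$ is terminal, and $c$ is its first visit that clashes
with $c'$.} For $i<k$, the visit $a_i$ clashes with no other $a_j$ and with
no $b_j$. Nor does it clash with $c$ or $c'$, since these use only edges
and intervals of $a_k$ and $b_1$. The visits $b_2,\dots,b_\ell$ do not
clash with one another. They do not clash with $c$ either, because $c$
differs from $b_1$ only by the edge $e$, which is not in $\gamma'$.
Finally, $a_k$ clashes with $b_1$, so $I\cap J\ne\varnothing$, or $f=q$, or
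$f=p$. In these three cases $c'$ and $c$ have, respectively, intersecting
intervals, the common edge $q$, and the common edge $e$.

\emph{3. A visit of $R$ other than $c'$ hits $\gamma$.} Some $b_j$ hits
$\gamma$, and we are done if $j\ge2$. If $b_1$ hits $\gamma$ through $q$ or
$J$, then so does $c$. If it does so through $p$, then $\gamma$ uses the
edge $p$, and $b_\ell$ hits $\gamma$ at the other end of $p$.

\emph{4. The map is injective and preserves mass.} By Step~2, the route $R$
determines the position $k$ of $c$. From $c$ and $c'$ we read off $b_1$ and
$a_k$: since $f\ne e$, we have $f=p$ if $f^*=e$, and $f=f^*$ otherwise.
This recovers the route $(a_1,\dots,a_k)$, the loop and its orientation.
Now split the triples into finitely many measurable classes according to
their underlying walk, oriented trail and passage $b_1$. On each class the
map only permutes the $k+\ell$ intervals, and both measures are
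$t^{k+\ell}\nu^{\otimes(k+\ell)}$.

The image is therefore a set of terminal routes of measure $2(Kh)(\gamma)$.
By Step~3, this is at most $h(\gamma)$.
\end{proof}

\subsection{Exact proposals, spin recovery, and work}

The following trial is that of \cite[Lemma~4.4]{Miao26}, with trails in
place of cycles.

\begin{lemma}[Exact proposals and work]\label{lem:work}
We have $\omega(\cP)\le m$. The insertion--deletion process can be
simulated from the empty set up to time $T$ in $O(m+mT\log n)$ expected
work.
\end{lemma}

\begin{proof}
A \emph{trial} draws a cap $L=\lfloor1/U\rfloor$ with $U$ uniform in
$(0,1]$, so that $\Prb(L\ge\ell)=1/\ell$. It crosses one of the $2m$
directed edges, chosen uniformly, and then takes at most $L$ steps. It
stops early if a step halts or selects an edge that has already been
crossed. If the last step selects the initial edge in its initial
direction, the trial has found a closed trail. A closed trail $C$ of length
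$\ell$ can be found from $2\ell$ initial directed edges, so it is found
with probability
\[
 \frac{2\ell}{2m}\cdot t^\ell\cdot\frac1\ell=\frac{t^\ell}{m}.
\]
Attach independent $\nu$-intervals, and return the result if it is a loop.
The returned loop has subprobability law $\omega/m$. Thus
$\omega(\cP)\le m$, and independent trials at the times of a rate-$m$
Poisson clock generate the required arrivals.

Each step costs $O(1)$. A trial takes at most $\min\{L,m\}$ steps, whose
mean is $\sum_{\ell\le m}1/\ell=O(\log n)$. Without the cap, it would find
$C$ with probability $|C|\,t^{|C|}/m$. Hence
$\sum_C|C|\,t^{|C|}/m\le1$: with the cap, the expected length of the trail
found is at most one, counting a failure as zero.

Store a flag on each occupied edge, a balanced search tree of the disjoint
occupied intervals at each vertex, and a heap of deletion times. Insert the
visits of a candidate one at a time, and undo them if a clash appears.
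Testing, inserting and later deleting a candidate of length $\ell$ then
costs $O(\ell\log n)$. So each trial accounts for $O(\log n)$ expected
work. The expected number of trials is $mT$, and initialization costs
$O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Put $\delta=\varepsilon/(2n)$. The components of $G$ are independent under
$\mu_G$, and an isolated vertex receives a fair sign. Consider a component
$H$ with $m_H\ge1$ edges.

Suppose first that $H$ has a leaf. Run the insertion--deletion process on
the loops of $H$ up to time
$T=2\log(m_H/\delta)=O(\log(n/\varepsilon))$, and apply the procedure of
Lemma~\ref{lem:recovery} to the occupied edges. By
Theorem~\ref{thm:polymer}, Proposition~\ref{prop:hit} and
Lemma~\ref{lem:work}, the law of the loops is within $\delta$ of $\pi$.
By Proposition~\ref{prop:projection} and Lemma~\ref{lem:recovery}, the law
of the spins is within $\delta$ of $\mu_H$. Spin recovery costs $O(m_H)$,
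so the expected work is $O(m_H\log n\log(n/\varepsilon))$.

If $H$ has no leaf, it has an edge $uv$ outside a spanning tree. Replace
this edge by $uo$, where $o$ is a new vertex. The new graph $H'$ is
connected, has a leaf, and has $m_H$ edges and maximum degree at most
$\Delta$. Conditioning $\mu_{H'}$ on $\sigma_o=\sigma_v$ and forgetting $o$
gives $\mu_H$. So we repeat the preceding sampler on $H'$ until
$\sigma_o=\sigma_v$. Spin recovery assigns independent fair signs to
components, so each run is accepted with probability at least $1/2$. The
expected number of runs is at most two. Coupling each run with an exact
sample from $\mu_{H'}$ shows that the error is at most $2\delta$.

Finding the components and spanning trees costs $O(n+m)$. Summing over the
at most $n$ components gives error at most $\varepsilon$ and the stated
work.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

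\paragraph{The constant $1/2$.}
Proposition~\ref{prop:hit} is sharp. Subdivide one edge of $K_4$, attach a
leaf to the new vertex, and take $t=1/2$. There are two triangles, three
$4$-cycles and two $5$-cycles, and any two of them share an edge. Hence
$\|K\|=\omega(\cP)=2/8+3/16+2/32=1/2$.

\paragraph{Faster sampling and lower temperatures.}
One logarithm in Theorem~\ref{thm:ising} is the mixing time, and the other
is the cost of a trial. We do not know whether either can be removed.
Although the norm bound has room to spare at the threshold, both the
exploration and the trials need \eqref{eq:threshold}. Our argument
therefore does not answer the question in \cite{Miao26} of near-linear
sampling at every fixed $\beta$.

\end{document}
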